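\documentclass{amsart}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Few distances in arithmetic progression]
{Sharp bounds on sets with few distances in arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em AMS Subject Classification}: Primary 52C10, Secondary 05D05, 11H06, 94B65.}

\begin{abstract}
We prove a bound on subsets of $\reals^n$ with few distances which, for equally spaced
squared distances, has the correct exponential order for all $n$ and any number of
distances. Let $\psi(q)=1+q+q^3+q^6+\cdots$ and $B(n,s)=\min_{0<q<1}q^{-s}\psi(q)^n$.
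We show that:
\begin{itemize}
\item a set with squared distances in $\{1,\dots,s\}$ has at most $B(n,s)$ points,
and for all $n,s$ this is tight up to a factor $O(\sqrt n)$;
\item all integral lattices satisfy a weighted diametric inequality that holds
with equality for $\ints^n$;
\item if the squared distances may lie in any $s$-term arithmetic progression,
the maximum size is $B(n,s)e^{o(n)}$, uniformly in $s$.
\end{itemize}
For $s$ proportional to $n$ the answer is exponentially smaller than the absolute
bound and exponentially larger than any code in the Johnson or binary Hamming space.
\end{abstract}
\maketitle

\section{Introduction}

By a code we mean a finite subset $\cC$ of $\reals^n$. It is an $s$-code if at most $s$
different distances occur between its distinct points. The main general estimate
for $s$-codes is the absolute bound
\begin{equation}\label{eq:abs}
   |\cC|\le\binom{n+s}{s}
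\end{equation}
of Bannai, Bannai, and Stanton \cite{bbs} and Blokhuis \cite{blo}. It followed similar
results of Delsarte \cite{del} and Ray-Chaudhuri and Wilson \cite{rw} for finite spaces
and of Delsarte, Goethals, and Seidel \cite{dgs} for the sphere. The standard example of a
large $s$-code is the Johnson code, formed of the $\binom{n+1}s$ binary vectors
of length $n+1$ and weight $s$.

For fixed $s$ these two quantities agree to first order, and much of the later work
concerns the lower-order terms. Musin \cite{mus} and Barg and Musin \cite{bm} removed
some of these terms under a condition on the sum of the distances. Exact answers for
two or three distances in several spaces appear in \cite{gy,bgk,dhy}.
The gap is much wider when $s$ grows with $n$. It is exponential if $s$ is
proportional to $n$, and for $s\gg n$ the bound (\ref{eq:abs}) is roughly the square of the
size of the known codes.

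We close this exponential gap for codes whose squared distances lie in an
arithmetic progression with $s$ terms. This class contains all 2-codes, the
Johnson codes, the even-weight Hamming balls, the balls in even lattices, and the
codes obtained by taking one vector from each antipodal pair of minimal vectors
of $E_8$ or of the Leech lattice. In the binary Hamming space the question for the
distances $2,4,\dots,2s$ is settled by Kleitman's diametric theorem \cite{kle}, and our
results can be viewed as its Euclidean counterpart. They are expressed
through Gauss's series \cite[Cor.~2.10]{and}
\begin{equation}\label{eq:gauss}
  \psi(q)=\sum_{k\ge0}q^{k(k+1)/2}=\prod_{j\ge1}\frac{1-q^{2j}}{1-q^{2j-1}}
\end{equation}
and the quantity
$$
   B(n,s)=\min_{0<q<1}q^{-s}\psi(q)^n .
$$
Let $A(n,s)$ be the largest size of a code in $\reals^n$ with squared distances in
$\{1,\dots,s\}$. We prove that for all $n,s\ge1$
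\begin{equation}\label{eq:main}
   \frac{c\,B(n,s)}{\sqrt{\min(n,s)}}\le A(n,s)\le B(n,s),
\end{equation}
where $c>0$ is an absolute constant (Theorem \ref{thm:main} and
Proposition \ref{prop:lower}). The upper bound has a weighted form that is exact
in every dimension (Theorem \ref{thm:lattice}). It extends to arbitrary progressions
at the cost of a subexponential factor (Theorem \ref{thm:ap}). We do not determine the
growth rate of $s$-codes with unrestricted distances; see the end of Sect.~\ref{sect:rate}.

The main contribution is the upper bound. The construction that matches it
is essentially known: Naslund \cite{nas}, extending work of Raigorodskii,
met the series $\psi$ when counting integer vectors in sets of given diameter.
Our proof uses the device of Croot, Lev, and Pach \cite{clp}, which Petrov and
Pohoata \cite{pp} applied to reprove (\ref{eq:abs}). It also attaches to each point of
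the code a whole space of functionals. This general idea is familiar from the method of
multiplicities \cite{dkss} and from recent bounds on binary and spherical codes \cite{oai}.
Another recent refinement of the polynomial method, which works over formal power
series, is applied to forbidden distances in \cite{akkr}. The new step here is to deform
each point into a curve and to grade the curves in two ways. The two gradings
produce the numerator and the denominator of (\ref{eq:gauss}).

\section{A bound on $s$-codes}\label{sect:general}

The result of this section (Theorem \ref{thm:general}) applies to any code
$\cC\subset\reals^n$. Its strength depends on the additive structure of the
set of squared distances.

Fix $r\ge0$ and let $v=(v_1,\dots,v_r)$, where each $v_j$ is a vector of $n$ variables.
With a point $x\in\cC$ we associate the curve
$$
   x(\sigma)=x+\sum_{j=1}^r v_je^{-j\sigma}=\sum_{i\ge0}p_i\,\sigma^i .
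$$
Its Taylor coefficients $p_i=p_i(x,v)$ are vector functions of $x$ and $v$. We give each
coordinate of $v_j$ the {\em order} $j$, and each coordinate of $p_i$ the {\em weight}
$2i+1$. Both gradings extend additively to monomials. Let $J_m$ be the number of monomials
of order at most $m$ in the coordinates of $v_1,\dots,v_m$, and let $P_k$ be the number of
formal monomials of weight at most $k$ in the coordinates of $p_0,p_1,\dots$. Then
\begin{equation}\label{eq:gf}
  \sum_{m\ge0}J_mq^{2m}=\frac1{1-q^2}\prod_{j\ge1}\frac1{(1-q^{2j})^{n}},\qquad
  \sum_{k\ge0}P_kq^k=\frac1{1-q}\prod_{j\ge1}\frac1{(1-q^{2j-1})^{n}}.
\end{equation}

For a second point $y\in\cC$ we use a second set of variables $v'$, the curve
$y(\sigma)=y+\sum_j v'_je^{-j\sigma}$, and its Taylor coefficients $p_i'$. Define the kernel
$$
   K_\tau(x,v;y,v')=\exp\Big(-\int_0^\tau|x(\sigma)-y(\sigma)|^2\,d\sigma\Big).
$$
It is an entire function of $\tau,v,v'$.

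Let $(f_x)_{x\in\cC}$ be a family of real polynomials in $v$. It defines a linear functional
$$
   \Lambda(g)=\sum_{x\in\cC}f_x(\partial_v)\,g(x,v)\big|_{v=0}
$$
on functions $g(x,v)$ that are smooth in $v$. Applying $\Lambda$ to both arguments of
the kernel, we obtain the function
\begin{equation}\label{eq:Phi}
   \Phi(\tau)=\sum_{x,y\in\cC}\Phi_{xy}(\tau),\qquad
   \Phi_{xy}(\tau)=f_x(\partial_v)f_y(\partial_{v'})K_\tau(x,v;y,v')\big|_{v=v'=0}.
\end{equation}
The next three lemmas show that $\Phi$ is a short exponential sum, that it can be
made to vanish to high order at $\tau=0$, and that it is not identically zero.
Throughout we write $z=e^{-\tau}$.

\begin{lemma}\label{lemma:degree}
Suppose that all monomials of the $f_x$ have order at most $m$. Then
$\Phi_{xy}(\tau)=z^{|x-y|^2}Q_{xy}(z)$, where $Q_{xy}$ is a polynomial of degree at most $2m$.
\end{lemma}
\begin{proof}
We have $|x(\sigma)-y(\sigma)|^2=|x-y|^2+\sum_{l=1}^{2r}g_le^{-l\sigma}$, where $g_l$ is a polynomial
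in $v,v'$ all of whose monomials have total order $l$. Therefore
$$
   K_\tau=z^{|x-y|^2}\exp\Big(-\sum_{l=1}^{2r}g_l\,\frac{1-z^l}{l}\Big).
$$
Expand the last exponential in powers of $v,v'$. The coefficient of a monomial of
total order $l$ is a polynomial in $z$ of degree at most $l$. Only monomials of total
order at most $2m$ contribute to $\Phi_{xy}$.
\end{proof}

\begin{lemma}\label{lemma:vanish}
Suppose that $\Lambda$ vanishes on every monomial of weight at most $k$ in the coordinates
of the $p_i(x,v)$. Then $\Phi(\tau)=O(\tau^{k+1})$ as $\tau\to0$.
\end{lemma}
\begin{proof}
In terms of the Taylor coefficients,
$$
  \int_0^\tau|x(\sigma)-y(\sigma)|^2d\sigma
    =\sum_{i,j\ge0}\ip{p_i-p_i'}{p_j-p_j'}\,\frac{\tau^{i+j+1}}{i+j+1}.
$$
Since $(2i+1)+(2j+1)=2(i+j+1)$, the coefficient of $\tau^l$ in this series is a polynomial
in $p,p'$ all of whose monomials have total weight $2l$. The same is then true of
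the coefficient of $\tau^l$ in $K_\tau$. Each of its monomials is the product of a monomial in
$p$ and a monomial in $p'$. If $l\le k$, one of the two factors has weight at most $k$ and
is annihilated by $\Lambda$. Thus the coefficient of $\tau^l$ in $\Phi$ is zero.
\end{proof}

\begin{lemma}\label{lemma:positive}
If not all the $f_x$ are zero, then $\lim_{\tau\to\infty}\Phi(\tau)>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:degree} the terms with $x\ne y$ tend to zero. The quadratic form
$$
   S(v)=\int_0^\infty\Big|\sum_{j=1}^rv_je^{-j\sigma}\Big|^2d\sigma
$$
is positive definite. Hence $e^{-S(v)}=\int e^{i\ip{\eta}{v}}d\gamma(\eta)$ for a nondegenerate
Gaussian measure $\gamma$ on $\reals^{nr}$, and
$$
  \lim_{\tau\to\infty}\Phi_{xx}(\tau)
   =f_x(\partial_v)f_x(\partial_{v'})e^{-S(v-v')}\big|_{v=v'=0}
   =\int|f_x(i\eta)|^2d\gamma(\eta).
$$
This is positive unless $f_x=0$.
\end{proof}

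\begin{theorem}\label{thm:general}
Let $\cC\subset\reals^n$ be a nonempty code and let $m\ge0$. Suppose that the set
$$
    D_m=\{|x-y|^2+j:\ x,y\in\cC,\ j=0,1,\dots,2m\}
$$
has at most $k+1$ elements. Then $|\cC|\,J_m\le P_k$.
\end{theorem}
\begin{proof}
Take $r=m$. The families $(f_x)$ whose monomials have order at most $m$ form a space of
dimension $|\cC|J_m$. The assumption of Lemma \ref{lemma:vanish} amounts to $P_k$
homogeneous linear equations. If $|\cC|J_m>P_k$, they have a nonzero solution. By
Lemma \ref{lemma:degree} the corresponding function has the form
$\Phi(\tau)=\sum_{d\in D_m}\alpha_de^{-d\tau}$, and by Lemma \ref{lemma:vanish} we have
$\sum_d\alpha_dd^{\,l}=0$ for $l=0,\dots,k$. This Vandermonde system forces all the $\alpha_d$ to
vanish, contrary to Lemma \ref{lemma:positive}.
\end{proof}

{\em Remark.} For $m=r=0$ only $p_0=x$ is nonzero, so just $\binom{n+s}s$ equations are
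needed, and the argument gives (\ref{eq:abs}). The gain for $m>0$ comes from the
overlaps among the $2m+1$ translates of the set of squared distances.

\begin{theorem}\label{thm:main}
Let $\cC\subset\reals^n$ be a code such that $|x-y|^2\in\{1,\dots,s\}$ for all distinct
$x,y\in\cC$. Then $|\cC|\le q^{-s}\psi(q)^n$ for every $0<q<1$. Thus $A(n,s)\le B(n,s)$.
\end{theorem}
\begin{proof}
Here $D_m\subset\{0,1,\dots,s+2m\}$, so $|\cC|J_m\le P_{s+2m}\le P_{s+2m+1}$ for every $m$. Therefore
\begin{equation}\label{eq:sum}
   |\cC|\,(1+q)\sum_{m\ge0}J_mq^{2m}\le\sum_{l\ge0}P_{s+l}\,q^l\le q^{-s}\sum_{k\ge0}P_kq^k .
\end{equation}
Now substitute (\ref{eq:gf}) and use (\ref{eq:gauss}).
\end{proof}

{\em Example 1} (cf.\ \cite{nas}). For $x\in\ints^n$ put
$$
    w_0(x)=\sum_{i=1}^n(2x_i^2-x_i)=2\sum_{i=1}^n\Big(x_i-\frac14\Big)^2-\frac n8 .
$$
As $x_i$ runs through $0,1,-1,2,-2,\dots$, the summand $2x_i^2-x_i$ runs through the
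triangular numbers $0,1,3,6,10,\dots$. Hence $\sum_xq^{w_0(x)}=\psi(q)^n$. Moreover,
\begin{equation}\label{eq:w0}
   w_0(x)+w_0(y)-|x-y|^2=\sum_{i=1}^n(x_i+y_i)(x_i+y_i-1)\ge0 ,
\end{equation}
and the right-hand side is even. Split the ball $\{x\in\ints^n:w_0(x)\le s\}$ into two classes
according to the parity of $w_0$. After division by $\sqrt2$, each class becomes a code
with squared distances in $\{1,\dots,s\}$.

\vspace*{.1in}
In the following sections we will need explicit estimates of $B(n,s)$.

\begin{lemma}\label{lemma:B} For all $n\ge1$ and $s>0$,
$$
   \Big(\frac{\pi e s}{n}\Big)^{n/2}\le B(n,s)\le\Big(\pi e\Big(\frac sn+\frac18\Big)\Big)^{n/2}.
$$
\end{lemma}
\begin{proof}
Poisson summation applied to $\psi(q)=\sum_{x\in\ints}q^{2x^2-x}$ gives
$$
  \psi(e^{-\eps})=e^{\eps/8}\sqrt{\frac{\pi}{2\eps}}\;\theta,\qquad
  \theta=\sum_{k\in\ints}(-1)^ke^{-2\pi^2k^2/\eps},
$$
where $1-2e^{-2\pi^2/\eps}\le\theta\le1$. If $\eps\le\pi/2$, then
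$2e^{-2\pi^2/\eps}\le\eps^2/\pi^4\le\eps/60$, and so $e^{\eps/8}\theta\ge1$. If $\eps\ge\pi/2$, then
$\psi(e^{-\eps})\ge1\ge\sqrt{\pi/(2\eps)}$. Thus for all $\eps>0$
$$
   \sqrt{\pi/(2\eps)}\le\psi(e^{-\eps})\le e^{\eps/8}\sqrt{\pi/(2\eps)}.
$$
It remains to note that $\min_\eps e^{\eps u}(\pi/(2\eps))^{n/2}=(\pi eu/n)^{n/2}$ for $u>0$.
\end{proof}

\section{Codes in integral lattices}\label{sect:lattice}

A lattice $L\subset\reals^n$ is called {\em integral} if all inner products of its vectors are
integers. The following diametric inequality holds for all such lattices, with the best
possible constant for every $n$ and $q$.

\begin{theorem}\label{thm:lattice}
Let $X$ be a subset of an integral lattice in $\reals^n$, and let $w:X\to\reals$ satisfy
$w(x)+w(y)\ge|x-y|^2$ for all $x,y\in X$. Then for every $0<q<1$
$$
    \sum_{x\in X}q^{w(x)}\le\psi(q)^n .
$$
Equality holds for $X=\ints^n$ and $w=w_0$.
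\end{theorem}
\begin{proof}
We may assume that $X$ is finite. Taking $x=y$ shows that $w\ge0$. Partition
$X^k\subset\reals^{nk}$ into the orbits of the group permuting the $k$ factors. There are at most
$(k+1)^{|X|}$ orbits. On an orbit $T$ both the norm and the sum
$W=w(x_1)+\dots+w(x_k)$ are constant. Hence the squared distances in $T$ are even integers not
exceeding $2W$. Theorem \ref{thm:main} applied to $T/\sqrt2$ gives
$|T|\,q^W\le\psi(q)^{nk}$. (If $W<1$, then $|T|=1$ and this is trivial.) Summing over the orbits, we get
$$
    \Big(\sum_{x\in X}q^{w(x)}\Big)^k\le(k+1)^{|X|}\psi(q)^{nk}.
$$
Take $k$th roots and let $k\to\infty$. The last claim follows from Example 1.
\end{proof}

Taking $w$ constant, we obtain an analog of Kleitman's theorem.

\begin{corollary}\label{cor:diam}
A subset of an integral lattice in $\reals^n$ with squared diameter at most $2s$ has at most
$B(n,s)$ points.
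\end{corollary}

For comparison, Regev and Stephens-Davidowitz \cite{rsd} deduced from the absolute bound for lines
that an integral lattice has fewer than $2\binom{n+2k-1}{2k-1}$ vectors with $|x|^2\le k$.
The corollary gives $B(n,2k)$, which is about the square root of that number when $k\gg n$.

Let us show that Theorem \ref{thm:main} and Corollary \ref{cor:diam} are tight up to a
factor $O(\sqrt n)$. Together with Example 1, the next proposition completes the proof
of (\ref{eq:main}).

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ such that for all integers $n,s\ge1$ the number $N$ of
vectors $x\in\ints^n$ with $w_0(x)\le s$ satisfies $N\ge cB(n,s)/\sqrt{\min(n,s)}$.
\end{proposition}
\begin{proof}
All implied constants in this proof are absolute. Let $q=e^{-\eps}$ attain the minimum in the
definition of $B=B(n,s)$. Let $\xi$ be the random variable that takes each triangular
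number $u$ with probability $q^u/\psi(q)$, and let $W$ be a sum of $n$ independent copies of $\xi$.
The minimality of $q$ gives $\mathsf EW=s$. If $t_k$ is the number of vectors with $w_0(x)=k$, then
\begin{equation}\label{eq:tk}
     t_k=B\,q^{s-k}\Pr(W=k).
\end{equation}
Put $\rho=1+1/\eps$. We claim that
$$
   \mathsf E\xi\asymp q\rho,\qquad \operatorname{Var}\xi\asymp q\rho^2,\qquad
   \mathsf E|\xi-\mathsf E\xi|^3\asymp q\rho^3 .
$$
Indeed, in each case the ratio of the two sides is a positive continuous function of $q$
that tends to 1 as $q\to0$. It also has a finite positive limit as $q\to1$, because
$\eps\xi$ then converges, with all its moments, to half the square of a standard
normal variable. In particular $s\asymp nq\rho$, so $nq=O(\min(n,s))$. Moreover,
\begin{itemize}
\item[(i)] if $s\le n/2$, then $\rho=O(1)$ and $q\asymp s/n$;
\item[(ii)] if $s>n/2$, then $\eps=O(1)$ and $q\asymp1$.
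\end{itemize}

The standard deviation of $W$ is of order $\rho\sqrt{nq}$. By the Berry--Esseen theorem, the
distribution function of $W$ differs from the normal one with the same mean and variance
by $O(1/\sqrt{nq})$. Hence there are absolute constants $\lambda$ and $C$ such that
\begin{equation}\label{eq:window}
    \Pr(s-\lambda\rho<W\le s)\ge1/\sqrt{nq}\qquad\text{whenever } nq\ge C.
\end{equation}

Suppose that $nq\ge C$. In case (ii) we have $q^{\lambda\rho}=e^{-\lambda(1+\eps)}\asymp1$, and the result
follows from (\ref{eq:tk}) and (\ref{eq:window}). Consider case (i). A vector with $w_0=k$ has
at least $n-k$ zeros, and a vector with $w_0=k+1$ has at most $k+1$ ones. Changing a zero
to a one, we find that $(k+1)t_{k+1}\ge(n-k)t_k$. So for $0\le k<s$
$$
     \Pr(W=k+1)\ge\frac{qn}{2s}\Pr(W=k),\qquad\text{where }\ \frac{qn}{2s}\asymp1 .
$$
The interval in (\ref{eq:window}) now has bounded length. Therefore
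$\Pr(W=s)=\Omega(1/\sqrt{nq})$, and $N\ge t_s=B\Pr(W=s)$ gives the result.

Finally, suppose that $nq<C$. In case (i) $s$ is bounded, and it suffices to compare
$N\ge\binom ns\ge(n/s)^s$ with $B\le n^s\psi(1/n)^n\le4n^s$. In case (ii) $n$ is bounded. There are
at least $\sqrt{s/n}$ triangular numbers in $[0,s/n]$, so $N\ge(s/n)^{n/2}$, and
Lemma \ref{lemma:B} concludes the proof.
\end{proof}

\section{Distances in an arithmetic progression}\label{sect:ap}

Let $A^\ast(n,s)$ be the largest size of a code in $\reals^n$ in which the squared distances between
distinct points lie in some arithmetic progression with $s$ terms. After scaling we may
take this progression to be
\begin{equation}\label{eq:ap}
      a,\ a+1,\ \dots,\ a+s-1\qquad(a>0).
\end{equation}
The number $a$ may be much larger than $s$, in which case the code is nearly equilateral.
We show that this freedom does not change the exponential order of the maximum.

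\begin{theorem}\label{thm:ap}
Let $\varphi(q)=\prod_{j\ge1}(1-q^{2j})^{-1}$. For all integers $n,s,r\ge1$ and all $0<q<1$,
$$
     A^\ast(n,s)\le q^{-s}\psi(q)^n\,\varphi(q)^{2r+nq^{2r}}.
$$
\end{theorem}

Theorem \ref{thm:general} is not enough for this purpose, because the terms of
(\ref{eq:Phi}) with $x=y$ now contribute $2m+1$ exponents of their own. We will choose
the polynomials $f_x$ so that these terms can be computed. First we reduce the problem
to integer $a$ by the argument of Larman, Rogers, and Seidel \cite{lrs}.

\begin{lemma}\label{lemma:lrs}
Let $s\ge2$ and let the squared distances of $\cC\subset\reals^n$ lie in {\rm(\ref{eq:ap})}.
If $a$ is not an integer, then $|\cC|\le2n+1\le B(n,s)$.
\end{lemma}
\begin{proof}
Suppose that $|\cC|>2n+1$ and fix $x_0\in\cC$. The matrix
$G=(2\ip{x-x_0}{y-x_0})_{x,y\ne x_0}$ has rank at most $n$. It equals $a(I+E)+G_0$, where $E$ is
the all-ones matrix and $G_0$ is an integer matrix. The matrix $aI+G_0$ has rank at most
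$n+1<|\cC|-1$, so $a$ is an algebraic integer. Since $a\notin\ints$, it has a conjugate $a'\ne a$.
The matrix $G'=a'(I+E)+G_0$ has the same rank as $G$, while $G-G'$ is nonsingular. Thus
$|\cC|-1\le2n$, a contradiction. Finally,
$q^{-s}\psi(q)^n\ge q^{-2}(1+nq+nq^3)\ge1+2n$.
\end{proof}

We will use some standard facts about polynomials in the vectors $v_1,\dots,v_r$; see,
e.g., \cite{gw}. Equip them with the inner product $(f,g)=f(\partial_v)g(v)|_{v=0}$, in which
distinct monomials are orthogonal. For an $r\times r$ matrix $T$ put $(f\circ T)(v)=f(Tv)$, where
$(Tv)_i=\sum_jT_{ij}v_j$. Then $(f\circ T,g)=(f,g\circ T^t)$. Let $\cH$ be the space of polynomials
annihilated by all the operators $\ip{\partial_{v_i}}{\partial_{v_j}}$, $1\le i\le j\le r$. It is invariant
under $GL_r$, and it is the orthogonal complement of the ideal generated by the
$\ip{v_i}{v_j}$.

For integers $\mu_1\ge\dots\ge\mu_r\ge\mu_{r+1}=0$ let $\cH_\mu$ be the space of highest weight vectors
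of weight $\mu$ in $\cH$. It consists of those $f\in\cH$ for which
\begin{equation}\label{eq:hw}
    f\circ T=T_{11}^{\mu_1}\cdots T_{rr}^{\mu_r}\,f\qquad\text{for all lower triangular } T.
\end{equation}
Such an $f$ is homogeneous of degree $\mu_j$ in $v_j$. Hence the spaces $\cH_\mu$ are pairwise
orthogonal, and the monomials of $f$ have order $m(\mu)=\sum_jj\mu_j$. The next lemma shows that
few polynomials are lost by passing to these spaces.

\begin{lemma}\label{lemma:count}
For $0<q<1$ we have $\ \sum_\mu q^{2m(\mu)}\dim\cH_\mu\ge\varphi(q)^{\,n-nq^{2r}-2r}$.
\end{lemma}
\begin{proof}
Put $u_j=q^{2j}$, and let $\chi(u)$ be the Hilbert series of $\cH$, graded by the degrees in
$v_1,\dots,v_r$. By induction on the degree, every polynomial is a sum of elements of $\cH$
multiplied by monomials in the $\ip{v_i}{v_j}$. Therefore
$$
    \prod_{j\le r}(1-u_j)^{-n}\le\chi(u)\prod_{i\le j\le r}(1-u_iu_j)^{-1}.
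$$
The irreducible $GL_r$-module of highest weight $\mu$ occurs in $\cH$ exactly $\dim\cH_\mu$ times.
It is spanned by the images of its highest weight vector under ordered monomials in the
lowering operators. Therefore
$$
    \chi(u)\le\Big(\sum_\mu u_1^{\mu_1}\cdots u_r^{\mu_r}\dim\cH_\mu\Big)\prod_{i<j\le r}(1-u_j/u_i)^{-1}.
$$
In each of the two double products, the factors with a fixed $i$ are distinct factors of
$\varphi(q)$. So each double product is at most $\varphi(q)^r$. Finally,
$1-\lambda u\ge(1-u)^\lambda$ for $\lambda,u\in(0,1)$. Taking $\lambda=q^{2r}$ gives
$\prod_{j>r}(1-q^{2j})^{-1}\le\varphi(q)^{q^{2r}}$, and thus
$\prod_{j\le r}(1-u_j)^{-n}\ge\varphi(q)^{n-nq^{2r}}$.
\end{proof}

\begin{lemma}\label{lemma:diag}
Let $f_x$ be a nonzero element of $\bigoplus_{m(\mu)\le m}\cH_\mu$, and let $Q_{xx}$ be the polynomial
of Lemma {\rm\ref{lemma:degree}}. Then all Taylor coefficients of $(1-z)^{-2m-1}Q_{xx}(z)$
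at $z=0$ are positive.
\end{lemma}
\begin{proof}
Write $f=f_x=\sum_\mu f_\mu$ with $f_\mu\in\cH_\mu$, and let $0<z<1$. The matrix $Z$ with entries
$$
    Z_{ij}=2\int_0^\tau e^{-(i+j)\sigma}d\sigma=2\int_z^1u^{i+j-1}du\qquad(1\le i,j\le r)
$$
is positive definite, and
$K_\tau(x,v;x,v')=\exp\big(-\frac12\sum_{i,j}Z_{ij}\ip{v_i-v_i'}{v_j-v_j'}\big)$.
Since $f\in\cH$, the terms $\ip{v_i}{v_j}$ and $\ip{v'_i}{v'_j}$ may be deleted from the exponent
when computing $\Phi_{xx}$. Thus
$$
   Q_{xx}(z)=f(\partial_v)f(\partial_{v'})\exp\Big(\sum_{i,j}Z_{ij}\ip{v_i}{v'_j}\Big)\Big|_{v=v'=0}
     =(f,f\circ Z).
$$
Write $Z=TT^t$ with $T$ lower triangular, and let $\Delta_i=T_{11}^2\cdots T_{ii}^2$ be the $i$th leading
principal minor of $Z$. By (\ref{eq:hw}) and orthogonality,
$$
    Q_{xx}(z)=(f\circ T,f\circ T)=\sum_\mu(f_\mu,f_\mu)\prod_{i=1}^r\Delta_i^{\mu_i-\mu_{i+1}} .
$$
Heine's formula for Hankel determinants gives
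$$
   \Delta_i=\frac{2^i}{i!}\int_{[z,1]^i}u_1\cdots u_i\prod_{j<l}(u_j-u_l)^2\,du .
$$
Put $\omega=z/(1-z)$ and substitute $u_j=(1-z)(\omega+\eta_j)$. We obtain
$$
   \Delta_i=(1-z)^{i(i+1)}\,\frac{2^i}{i!}\int_{[0,1]^i}\prod_j(\omega+\eta_j)\prod_{j<l}(\eta_j-\eta_l)^2\,d\eta .
$$
The last integral is a polynomial of degree $i$ in $\omega$, and all its coefficients are positive.
Since $\sum_ii(i+1)(\mu_i-\mu_{i+1})=2m(\mu)$, it follows that
$$
   \frac{Q_{xx}(z)}{(1-z)^{2m+1}}=\sum_\mu\frac{(f_\mu,f_\mu)\,b_\mu(\omega)}{(1-z)^{1+2m-2m(\mu)}},
$$
where each $b_\mu$ is a polynomial with nonnegative coefficients and $b_\mu(0)>0$. Every nonzero
term on the right has positive Taylor coefficients in $z$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ap}}]
Let $\cC$ have squared distances in (\ref{eq:ap}). We may assume that $a$ is a positive
integer, by scaling if $s=1$ and by Lemma \ref{lemma:lrs} if $s\ge2$. Put
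$J'_m=\sum_{m(\mu)\le m}\dim\cH_\mu$. We claim that
\begin{equation}\label{eq:claim}
     |\cC|\,J_m'\le P_{s+2m}\qquad(m\ge0).
\end{equation}
Otherwise there are $f_x\in\bigoplus_{m(\mu)\le m}\cH_\mu$, not all zero, that satisfy the assumption of
Lemma \ref{lemma:vanish} with $k=s+2m$. By Lemmas \ref{lemma:degree} and \ref{lemma:vanish},
$\Phi$ is then a polynomial in $z$ of degree at most $a+s-1+2m$ that is divisible by
$(1-z)^{s+2m+1}$. The quotient has degree less than $a-1$, so its coefficient of $z^{a-1}$ is zero.
On the other hand, $\Phi_{xy}$ is divisible by $z^a$ for $x\ne y$. Thus, as power series,
$$
    \frac{\Phi}{(1-z)^{s+2m+1}}\equiv\frac1{(1-z)^s}\sum_{x\in\cC}\frac{Q_{xx}(z)}{(1-z)^{2m+1}}\pmod{z^a}.
$$
By Lemma \ref{lemma:diag} the coefficient of $z^{a-1}$ on the right is positive. This
contradiction proves (\ref{eq:claim}).

Summing (\ref{eq:claim}) over $m$ as in (\ref{eq:sum}), we get
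$$
   |\cC|\sum_\mu q^{2m(\mu)}\dim\cH_\mu\le q^{-s}\prod_{j\ge1}(1-q^{2j-1})^{-n}
     =q^{-s}\psi(q)^n\varphi(q)^n .
$$
The theorem now follows from Lemma \ref{lemma:count}.
\end{proof}

\begin{corollary}\label{cor:ap} Let $n\ge2$.

{\rm(a)} If $s\le Cn$, then $A^\ast(n,s)=B(n,s)\,n^{O(1)}$, where the implied constant depends only on $C$.

{\rm(b)} Uniformly in $s\ge1$,
$$
    A^\ast(n,s)=B(n,s)\exp\big(O(n^{2/3}\log^{1/3}n)\big).
$$
\end{corollary}
\begin{proof}
The lower bounds follow from (\ref{eq:main}). Let $q=e^{-\eps}$ attain the minimum in $B(n,s)$. We have
$$
    \log\varphi(q)=\sum_{l\ge1}\frac1{l(e^{2\eps l}-1)}\le\frac{\pi^2}{12\eps}\le\frac1\eps .
$$
Taking $r=\lfloor(\log n)/(2\eps)\rfloor+1$ in Theorem \ref{thm:ap}, we obtain
\begin{equation}\label{eq:loss}
    \log\frac{A^\ast(n,s)}{B(n,s)}\le\frac{\log n}{\eps^2}+\frac3\eps .
\end{equation}

Part (a). We saw in the proof of Proposition \ref{prop:lower} that $s\asymp nq(1+1/\eps)$.
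Hence $\eps$ is bounded below in terms of $C$, and (\ref{eq:loss}) gives the claim.

Part (b). By part (a) we may assume that $s\ge n$, so that $\eps=O(1)$. Let $\cC$ have squared
distances in (\ref{eq:ap}), where by Lemma \ref{lemma:lrs} we may take $a$ to be an integer.
The open balls of diameter $\sqrt a$ centered at the points of $\cC$ are disjoint, and their
union has diameter at most $\sqrt a+\sqrt{a+s}$. If $a\ge n$, the isodiametric inequality
and Lemma \ref{lemma:B} give
$$
    |\cC|\le\big(1+\sqrt{1+s/a}\big)^n\le\big((1+\sqrt2)^2s/n\big)^{n/2}\le B(n,s).
$$
If $a<n$, then Theorem \ref{thm:main} with $s+n$ in place of $s$ gives $|\cC|\le e^{\eps n}B(n,s)$.
Combining this with (\ref{eq:loss}), we find that
$$
    \log\frac{|\cC|}{B(n,s)}\le\min\big\{\eps n,\ O(\eps^{-2}\log n)\big\}=O(n^{2/3}\log^{1/3}n).\qedhere
$$
\end{proof}

\section{Spherical codes and the growth rate}\label{sect:rate}

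For $\delta>0$ let
$$
    R(\delta)=\min_{0<q<1}\big(\log\psi(q)-\delta\log q\big),
$$
so that $B(n,s)=e^{nR(s/n)}$. The function $R$ is concave and therefore continuous.

\begin{theorem}\label{thm:rate}
Let $n\to\infty$ and $s/n\to\delta\in(0,\infty)$. The largest code in $\reals^n$ whose squared distances
lie in an $s$-term arithmetic progression has $e^{(R(\delta)+o(1))n}$ points. The same is true of
the largest code in $S^{n-1}$ whose inner products between distinct points lie in an $s$-term
arithmetic progression.
\end{theorem}
\begin{proof}
On the unit sphere $|x-y|^2=2-2\ip xy$, so both upper bounds follow from
Corollary \ref{cor:ap}(a). Each of the sets $\{x\in\ints^n:w_0(x)=k\}$, $0\le k\le s$, lies on a sphere
centered at $(1/4,\dots,1/4)$. By (\ref{eq:w0}) its squared distances belong to $\{2,4,\dots,2s\}$.
By Proposition \ref{prop:lower} one of these sets has at least $cB(n,s)/((s+1)\sqrt n)$ points.
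\end{proof}

Table \ref{table1} compares this rate with the classical estimates. The absolute bounds in
$\reals^n$ and in $S^{n-1}$ have the same exponent, obtained by replacing $\psi(q)$ with the larger
series $1/(1-q)$ in the definition of $R$. The largest $s$-codes in the Johnson and binary
Hamming spaces have the exponent obtained by replacing $\psi(q)$ with the smaller series $1+q$.
For $\delta\le1/2$ this is the entropy $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. As $\delta\to0$,
$$
    R(\delta)=H(\delta)+\delta^3+O(\delta^4),
$$
while the exponent of (\ref{eq:abs}) is $H(\delta)+\delta^2+O(\delta^4)$. At the other extreme, if
$n\to\infty$ and $s/n\to\infty$ at any speed, then Corollary \ref{cor:ap}(b) and Lemma \ref{lemma:B} give
$A^\ast(n,s)=((\pi e+o(1))s/n)^{n/2}$. In this range (\ref{eq:abs}) gives only $((e+o(1))s/n)^n$.

\begin{table}[ht]
\begin{tabular}{lcccccc}
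 $\delta=s/n$ & $0.1$ & $0.25$ & $0.5$ & $1$ & $2$ & $10$\\[1mm]\hline
 Johnson and Hamming spaces & $1.384$ & $1.755$ & $2$ & $2$ & $2$ & $2$\\
 Theorem \ref{thm:rate}: $e^{R(\delta)}$ & $1.386$ & $1.790$ & $2.310$ & $3.100$ & $4.260$ & $9.299$\\
 Absolute bound (\ref{eq:abs}) & $1.398$ & $1.869$ & $2.598$ & $4$ & $6.75$ & $28.53$
\end{tabular}\vspace*{.1in}
\caption{Limits of the $n$th root of the size}\label{table1}
\end{table}

The assumption on the distances is essential for our proof. If the squared distances have
no additive structure, the set $D_m$ in Theorem \ref{thm:general} can have $(s+1)(2m+1)$
elements, and the argument leading to $\psi$ breaks down. We conjecture that the assumption is not
essential for the result, i.e., that every $s$-code in $\reals^n$ with $s/n\to\delta$ has at most
$e^{(R(\delta)+o(1))n}$ points.

\end{document}
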